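\documentclass[oribibl,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\EQUIV}{\mathrm{EQUIV}}
\newcommand{\ISO}{\mathrm{ISO}}

\title{A Single Reduction for the Boolean Constraint Equivalence Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $\C$ of Boolean constraints. B\"ohler, Hemaspaandra, Reith,
and Vollmer showed that testing two conjunctions of constraints from $\C$ for
equivalence is in P if $\C$ is Horn, anti-Horn, bijunctive, or affine, and is
coNP-complete otherwise. We give a simpler proof. The entire lower bound comes
from one reduction from satisfiability with constants. The reduction is the
same for every $\C$ and is verified in a few lines, without case analysis or
clone theory. It also yields the lower bound for the isomorphism problem.
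\end{abstract}

\section{Introduction}

Schaefer's theorem of 1978~\cite{Sch78} classifies the satisfiability problem
for conjunctions of constraints taken from a fixed finite set $\C$ of Boolean
functions. When the constants $0$ and $1$ may appear as arguments, the problem
is in P if $\C$ is Horn, anti-Horn, bijunctive, or affine, and it is
NP-complete in every other case. Many related problems have since been
classified in the same manner; see the monograph~\cite{CKS01}.

One of them asks whether two conjunctions have the same solutions. B\"ohler,
Hemaspaandra, Reith, and Vollmer~\cite{BHRV02} proved that the same four
classes are its tractable cases and that it is otherwise coNP-complete, even
without constants. The absence of constants is what makes the proof difficult:
if every constraint accepts the all-zero tuple, then satisfiability is trivial,
and yet equivalence has to be shown hard.

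The proof in~\cite{BHRV02} distinguishes cases according to whether $\C$ is
0-valid, 1-valid, or closed under complementation. Besides Schaefer's theorem,
it uses the classification of Creignou and H\'ebrard~\cite{CH97} for the
existence of nonconstant solutions, variants extracted from their proof, and
one of their implementation lemmas. Schnoor and Schnoor~\cite{SS08} treated the
closely related implication problem by means of partial polymorphisms, weak
bases, and Post's lattice. Jonsson, Lagerkvist, and Osipov~\cite{JLO24} viewed
the failure of an implication as a satisfiability problem with one ``alien''
constraint. They classified Boolean satisfiability with a bounded number of
such constraints and passed to equivalence through Turing reductions.

In this paper we prove the dichotomy (Theorem~\ref{t:main}) with a single
many-one reduction (Lemma~\ref{l:reduction}). Take an instance with constants,
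add all the true variable-free constraint applications, and turn $0$ and $1$
into variables. The resulting instance implies a certain fixed constraint
application exactly when the original one is unsatisfiable. This argument
replaces all the cases of~\cite{BHRV02} and everything they take
from~\cite{CH97}.

The ingredients have a history. Simulating the constants by two variables goes
back to Schaefer, and is customarily done with separate gadgets for different
kinds of $\C$~\cite{CKS01,Hem04}. Attaching a copy of the template, so that
every solution contains an endomorphism which can then be undone, is the
standard way to add constants to a core; see Bulatov, Jeavons, and
Krokhin~\cite{BJK05}. That argument needs all endomorphisms to be bijective,
which is false when $\C$ is 0-valid or 1-valid. Looking at one violated
constraint is the viewpoint of~\cite{JLO24}. Our contribution is the
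observation that the violated constraint itself forces the endomorphism to be
bijective, so that no case needs separate treatment. The polynomial-time
algorithm is that of~\cite{BHRV02}.

The only classification that we use is Schaefer's theorem with constants. We
prove it in the appendix, so that Theorem~\ref{t:main} rests on nothing beyond
the NP-completeness of 3SAT and the textbook algorithms for the four classes.
Section~\ref{s:iso} applies the reduction to the isomorphism problem.

\section{Boolean Constraint Satisfaction Problems}

We mostly keep the terminology of~\cite{BHRV02}. Throughout, $\C$ is a fixed
finite set of constraints, and hardness refers to polynomial-time many-one
reductions.

\begin{definition}\rm
\begin{enumerate}
\item A \emph{constraint} of arity $k\ge 1$ is a Boolean function of $k$
arguments. We identify it with the set $C\subseteq\{0,1\}^k$ of tuples that it
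accepts, and call it \emph{constant} if $C=\emptyset$ or $C=\{0,1\}^k$.
\item An \emph{application} of $C$ is an expression $C(z)$, where $z$ is a
$k$-tuple of variables, possibly with repetitions. In an application
\emph{with constants}, the entries of $z$ may also be $0$ or $1$.
\item A finite set of applications is read as their conjunction.
$\CSP_c(\C)$ asks whether a given set of applications of constraints from $\C$,
with constants, is satisfiable.
\end{enumerate}
\end{definition}

Maps, and in particular assignments, act on tuples coordinatewise.

\begin{definition}\rm
A constraint is \emph{Horn}, \emph{anti-Horn}, or \emph{bijunctive} if it is a
conjunction of clauses each having, respectively, at most one positive literal,
at most one negative literal, or at most two literals. It is \emph{affine} if
it is the solution set of a system of linear equations over $\mathrm{GF}(2)$.
The set $\C$ is \emph{Schaefer} if one of these four properties is shared by
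all of its members.
\end{definition}

\begin{theorem}[Schaefer~\cite{Sch78}]\label{t:schaefer}
$\CSP_c(\C)$ is in {\rm P} if $\C$ is Schaefer, and is {\rm NP}-complete if it
is not.
\end{theorem}

\section{The Equivalence Problem}

\begin{definition}\rm
$\EQUIV(\C)$ asks whether two given sets of applications of constraints from
$\C$ are satisfied by the same assignments. $\EQUIV_c(\C)$ asks the same for
applications with constants.
\end{definition}

\begin{theorem}[\cite{BHRV02}]\label{t:main}
If $\C$ is Schaefer, then both $\EQUIV(\C)$ and $\EQUIV_c(\C)$ are in {\rm P}.
If it is not, then both are {\rm coNP}-complete.
\end{theorem}

Both problems are in coNP, since inequivalence is witnessed by an assignment.
As $\EQUIV(\C)$ is a special case of $\EQUIV_c(\C)$, it remains to give an
algorithm for the latter and a lower bound for the former. We begin with the
algorithm, which is taken from~\cite{BHRV02}.

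\begin{lemma}\label{l:easy}
If $\C$ is Schaefer, then $\EQUIV_c(\C)$ is in {\rm P}.
\end{lemma}

\begin{proof}
Two sets are equivalent if and only if each implies every member of the other.
A set $S$ implies a $k$-ary application $A$ if and only if $S$ becomes
unsatisfiable under each of the at most $2^k$ assignments to the variables of
$A$ that falsify $A$. Since $k$ is bounded, Theorem~\ref{t:schaefer} lets us
test this in polynomial time.
\qed
\end{proof}

The lower bound is supplied by the following reduction.

\begin{lemma}\label{l:reduction}
Suppose that $\C$ contains a nonconstant constraint. From an instance $S$ of
$\CSP_c(\C)$ one can compute in polynomial time a set $T$ of applications and
one further application $A$, all over $\C$ and without constants, such that $S$
is satisfiable if and only if some assignment satisfies $T$ and falsifies $A$.
\end{lemma}

\begin{proof}
Fix a nonconstant $R\in\C$ and Boolean tuples $r\in R$ and $s\notin R$ of its
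arity. Let $f$ and $t$ be new variables. For a tuple $z$ of variables and
constants, let $z^*$ be $z$ with $0$ replaced by $f$ and $1$ replaced by $t$.
Put
\[
T=\{\,C(z^*)\mid C(z)\in S\,\}\;\cup\;\{\,C(a^*)\mid C\in\C,\ a\in C\,\},
\qquad A=R(s^*).
\]
The second part of $T$ is a fixed finite set, so $T$ is computable in
polynomial time.

A solution of $S$, extended by $f\mapsto 0$ and $t\mapsto 1$, satisfies $T$ and
falsifies $A$.

Conversely, let $I$ satisfy $T$ and falsify $A$. Define
$h\colon\{0,1\}\to\{0,1\}$ by $h(0)=I(f)$ and $h(1)=I(t)$, so that
$I(a^*)=h(a)$ for every Boolean tuple $a$. The second part of $T$ then says
that
\begin{equation}\label{e:preserve}
a\in C\ \Longrightarrow\ h(a)\in C\qquad\text{for every }C\in\C.
\end{equation}
In particular $h(r)\in R$, while $h(s)\notin R$ because $I$ falsifies $A$.
Hence $h(r)\ne h(s)$, and $h$ is not constant. So $h$ is the identity or
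negation, and $h\circ h$ is the identity. The assignment $h\circ I$ satisfies
$T$ by~(\ref{e:preserve}), and it sends $f$ to $h(h(0))=0$ and $t$ to
$h(h(1))=1$. It therefore satisfies $S$.
\qed
\end{proof}

\medskip\noindent\emph{Proof of Theorem~\ref{t:main}.}
The Schaefer case is Lemma~\ref{l:easy}. If $\C$ is not Schaefer, then it
contains a nonconstant constraint, because constant constraints are Horn. By
Lemma~\ref{l:reduction},
\[
S\text{ is unsatisfiable}\iff T\text{ is equivalent to }T\cup\{A\}.
\]
This reduces the complement of $\CSP_c(\C)$, which is coNP-hard by
Theorem~\ref{t:schaefer}, to $\EQUIV(\C)$.
\qed

\section{The Isomorphism Problem}\label{s:iso}

The second dichotomy of~\cite{BHRV02} concerns equivalence up to renaming of
variables.

\begin{definition}\rm
$\ISO(\C)$ asks, for two sets $S$ and $U$ of applications of constraints from
$\C$ over a common set $X$ of variables, whether some permutation $\pi$ of $X$
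makes $\pi(S)$ equivalent to $U$. $\ISO_c(\C)$ asks the same for applications
with constants.
\end{definition}

\begin{theorem}[\cite{BHRV02}]\label{t:iso}
If $\C$ is Schaefer, then $\ISO(\C)$ and $\ISO_c(\C)$ many-one reduce to graph
isomorphism in polynomial time. If it is not, then both are {\rm coNP}-hard.
\end{theorem}

\begin{proof}
For the lower bound, take $T$ and $T\cup\{A\}$ as above. Every solution of the
second set is a solution of the first, and permuting variables preserves the
number of solutions. So the two sets are isomorphic if and only if they are
equivalent, and the reduction for Theorem~\ref{t:main} applies unchanged.

For the upper bound we recall the argument of~\cite{BHRV02}. Let $\widehat S$
consist of all applications over $X$, with constants, that $S$ implies. There
are polynomially many candidates, and each can be tested as in
Lemma~\ref{l:easy}. Since $\widehat S$ is equivalent to $S$ and depends only on
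the solutions of $S$, the set $\pi(S)$ is equivalent to $U$ if and only if
$\pi(\widehat S)=\widehat U$.

Encode $\widehat S$ as a colored graph. Start with the vertices $X\cup\{0,1\}$,
giving one color to $X$ and one to each constant. For every
$C(z_1,\dots,z_k)\in\widehat S$ add a vertex of a color reserved for $C$, and
join it to each $z_i$ through a new vertex of a color reserved for position
$i$. The graphs of $\widehat S$ and $\widehat U$ admit a color-preserving
isomorphism exactly when $\pi(\widehat S)=\widehat U$ for some $\pi$. Finally,
isomorphism of vertex-colored graphs many-one reduces to graph isomorphism in
polynomial time~\cite{BC79}.
\qed
\end{proof}

\appendix
\section{Proof of Schaefer's Theorem with Constants}

This appendix is included for completeness. It follows the classical plan of
Schaefer~\cite{Sch78} (see also~\cite{CKS01}), and we claim no novelty for it.

Membership in NP is clear. If $\C$ is Schaefer, replace each application by its
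defining clauses or equations, and use the polynomial-time algorithm for Horn
satisfiability, its dual, 2SAT, or linear systems.

Now suppose that $\C$ is not Schaefer. Call a relation \emph{definable} if it
has the form $\exists y\,S(x,y)$, where $x$ and $y$ are tuples of variables and
$S$ is a set of applications over $\C$ with constants. Definability is
preserved by conjunction, existential quantification, and substitution of
variables or constants. We show that every clause with three literals is
definable. Replacing each clause of a 3SAT instance by its definition, with
fresh auxiliary variables, then proves NP-hardness.

A \emph{prime implicate} of a constraint $C$ is a nontautological clause that
$C$ implies and that is minimal with this property. Every constraint is the
conjunction of its prime implicates. Let $\ell_1\vee\dots\vee\ell_m$ be a prime
implicate of some $C\in\C$, and let $j\le m$. By minimality, for each $i$ some
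tuple of $C$ makes $\ell_i$ the only true literal of the clause. Existentially
quantify the variables outside the clause, and substitute constants that
falsify $\ell_{j+1},\dots,\ell_m$. We obtain:
\begin{quote}
$(*)$\ \ There is a definable relation on the variables of
$\ell_1,\dots,\ell_j$ that is false when none of these literals is true, and
true when exactly one is.
\end{quote}

\paragraph{Negation.}
A non-Horn member of $\C$ has a prime implicate with at least two positive
literals. Applying $(*)$ to two of them gives a definable relation that
contains $01$ and $10$ but not $00$. Dually, a member that is not anti-Horn
gives one that contains $01$ and $10$ but not $11$. Their conjunction is
$x\ne y$. Consequently, negating arguments of a definable relation preserves
definability.

\paragraph{Clauses with two literals.}
A subset of $\{0,1\}^k$ that is closed under $(a,b,c)\mapsto a\oplus b\oplus c$
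is empty or a coset of a subspace, and hence affine. So a nonaffine $C\in\C$
contains tuples $a,b,c$ with $a\oplus b\oplus c\notin C$. After negating the
arguments at which this sum is $1$, we may assume that $C$ is a definable
relation with $a,b,c\in C$ and $a\oplus b\oplus c=(0,\dots,0)\notin C$. Each
triple $a_ib_ic_i$ is now $000$, $011$, $101$, or $110$. Substitute $0$, $x$,
$y$, or $z$, respectively, for the $i$th argument of $C$. The resulting
relation $N(x,y,z)$ contains $011$, $101$, and $110$, but not $000$. If
$001\notin N$, then $\exists z\,N$ is $x\vee y$. If $010\notin N$, then
$\exists y\,N$ is $x\vee z$. Otherwise $N(0,y,z)$ is $y\vee z$. Together with
negation, this defines every clause with two literals.

\paragraph{Clauses with three literals.}
A nonbijunctive member of $\C$ has a prime implicate with at least three
literals. By $(*)$ and negation, some definable relation $M$ contains $100$,
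$010$, and $001$, but not $000$. Then
\[
x_1\vee x_2\vee x_3\;\equiv\;
\exists y_1\exists y_2\exists y_3\,
\Bigl(M(y_1,y_2,y_3)\wedge\bigwedge_{i=1}^{3}(\neg y_i\vee x_i)\Bigr),
\]
and negating arguments gives all the other clauses with three literals.
\qed

\end{document}
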